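\documentclass{amsart}
\usepackage[margin=65pt]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\wid}{wd}
\DeclareMathOperator{\capp}{cap}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\tb}[1]{\mathsf{#1}}

\begin{document}
\title{Maximal invariant cones and the Kazhdan--Lusztig basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Specht module $S^\lambda$ contains, up to sign, a unique maximal proper cone invariant under the operators $1+s$, with $s$ a simple reflection. Goertzen and Williamson proved that the Kazhdan--Lusztig basis spans this cone if $\lambda$ is a hook, has two columns, or equals $(n-2,2)$. We determine all partitions with this property. They are the partitions which contain none of $(4,4,1)$, $(5,3,3)$, $(4,3,3,2,2)$, $(4,3,3,3,1)$ and $(3,3,3,3,1,1)$.
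\end{abstract}
\maketitle

\section{Introduction}

The Kazhdan--Lusztig basis \cite{KL} is defined by an involution and a degree bound, neither of which has a meaning at $v=1$. Positivity does survive the specialization: in this basis, each operator $1+s$ acts on $S^\lambda$ by a non-negative matrix. Goertzen and Williamson \cite{GW} proposed to recover the basis from this property, as the set of extremal rays of the maximal invariant cone. They proved that this succeeds for hooks, for two-column shapes and for $(n-2,2)$. By computer, they found that it fails for $(4,4,1)$, and that it succeeds for $(3^5)$ and for the partitions of $n\le10$ not containing $(4,4,1)$. Every failure that they met contained $(4,4,1)$. In this paper we decide the question for all partitions.

\subsection{Main results}

\begin{thm*}
The Kazhdan--Lusztig basis spans the maximal invariant cone inside $S^\lambda$ if and only if the Young diagram of $\lambda$ contains none of
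\begin{equation}\label{eq:five}
(4,4,1),\qquad(5,3,3),\qquad(4,3,3,2,2),\qquad(4,3,3,3,1),\qquad(3,3,3,3,1,1).
\end{equation}
\end{thm*}

Explicitly, the property holds for all partitions with two rows, for all partitions with $\lambda_2\le3$ and $\lambda_3\le2$, for the partitions contained in some $(4,3,3,2,1^k)$, $(3,3,3,2^k)$, $(4,3,3,3)$ or $(3^5)$, and for no others. As in \cite{GW}, it follows that for these shapes Young's seminormal basis expands non-negatively in the Kazhdan--Lusztig basis.

\subsubsection*{Sufficiency (Monomials and Webs)}
Following \cite{GW}, we pass to the minimal cone. We show that each canonical basis vector of the $\mathfrak{gl}_N$-module $V(\lambda)$ is obtained from the highest weight vector by Chevalley generators. For two rows (Section~\ref{sec:two}), this is close in spirit to the Grassmannian factorizations of Zelevinsky \cite{Ze} and Kirillov--Lascoux \cite{KiL}. For three columns (Section~\ref{sec:three}), we refine the method by which Khovanov and Kuperberg \cite{KK} found the smallest non-canonical $\mathfrak{sl}_3$ web; see also \cite{HRT,Ro}. The main step (Section~\ref{sec:long}) reduces a first row of any length to a statement about $\mathfrak{sl}_3$ webs.

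\subsubsection*{Necessity (Two Kinds of Obstruction)}
The last three shapes in \eqref{eq:five} come from $2$-torsion in $S_8$ \cite{WB,JW}. We move this torsion into a single cell by a variant of a construction of Lanini and McNamara \cite{LM}. The first two shapes come from a local configuration in the $W$-graph, of which the example for $(4,4,1)$ in \cite{GW} is the first instance. Both kinds are treated in Section~\ref{sec:obs}. Apart from the results that we quote, no computer calculation is used.

Related questions in the whole group algebra or Hecke algebra are studied in \cite{Py} (positive bases) and in \cite{AS,PSSW} (factorizations of Kazhdan--Lusztig elements).

\subsection{Future directions}
We do not describe the maximal cone for the remaining shapes. Moreover, the theorem implies that the property is inherited by subdiagrams. We have a direct proof of this only for the deletion of a column (Lemma~\ref{lem:column}), and a general one would shorten Section~\ref{sec:obs} considerably.

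\section{Preliminaries}

\subsection{Tableaux and windows}
Tableaux are semistandard and are written row by row, as in $\tb{134/25}$, with $\tb A,\tb B,\dots$ for $10,11,\dots$. The reading word lists the rows from bottom to top. A \emph{window} is an interval $[i,j]$ of letters. Its \emph{rectification} in $T$ is the insertion tableau of the corresponding subword of the reading word. We denote the shape of the rectification by $\sh_T[i,j]$ and its first part by $\wid_T[i,j]$. Thus $\wid_T[i,j]$ is the length of a longest weakly increasing subsequence with letters in $[i,j]$.

We call $i$ an \emph{ascent} if $\sh_T[i,i+1]$ has at most one row. Merging the letters $i$ and $i+1$ at an ascent does not change the standardization of $T$.

Let $T$ be standard. We write $I(T)$ for its set of ascents. A \emph{run} is a window whose shape has one row. If exactly one of $i-1,i$ is an ascent, the dual Knuth move $d_i$ exchanges the two letters among $i-1,i,i+1$ which are outermost in the reading word.

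\subsection{The $W$-graph}
We work over $\mathbb R$ and put $b_i=1+s_i$. Let $\{w_T\}$ be the dual Kazhdan--Lusztig basis of $S^\lambda$, in the convention of \cite{GW}. Then
\[
b_iw_T=2w_T\quad\text{if }i\in I(T),\qquad b_iw_T=\sum_{T':\,i\in I(T')}\mu(T,T')\,w_{T'}\quad\text{if }i\notin I(T),
\]
with $\mu(T,T')=\mu(T',T)\in\mathbb Z_{\ge0}$. We use the following standard facts, see \cite{KL}, \cite[Chapter~6]{BB} and \cite{BV}.
\begin{itemize}
\item[(W1)] Let $i\notin I(T)$. The tableaux $d_iT$ and $d_{i+1}T$, when defined, occur in $b_iw_T$ with coefficient $1$. Every other $T'$ that occurs has $I(T')\supseteq I(T)\cup\{i\}$.
\item[(W2)] If $T'$ occurs in $b_iw_T$, then $\sh_{T'}J$ dominates $\sh_TJ$ for each window $J\ni i,i+1$. If two tableaux are related by dual Knuth moves inside a window, then $\mu$ takes the same value on them as on their rectifications.
\item[(W3)] The function $\mu$ is invariant under transposition, under evacuation, and under applying the same $d_i$ to both arguments. It equals $1$ if one reading word covers the other in the Bruhat order.
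\end{itemize}

\subsection{Canonical bases}
Let $V(\lambda)$ be the irreducible $U_v(\mathfrak{gl}_N)$-module with highest weight vector $u_\lambda$ and canonical basis $\{G(T)\}$ \cite{Ka,Lu}. We enlarge $N$ whenever convenient. Let $\LL$ be the span of the canonical basis over the rational functions regular at $v=0$, and write $\equiv$ for congruence modulo $v\LL$.

A \emph{monomial} is a vector obtained from $u_\lambda$ by applying divided powers $E_i^{(r)}$ and $F_i^{(r)}$. Its coordinates are bar-invariant and lie in $\mathbb Z_{\ge0}[v^{\pm1}]$. Hence a monomial congruent to $G(T)$ equals $G(T)$. We also need the following facts, see \cite{Ka,GL}.
\begin{itemize}
\item[(C1)] The vector $E_i^{(r)}G(T)$ is a multiple of $G(\tilde e_i^rT)$ plus terms with larger $\wid[i,i+1]$. The multiple is $1$ if $\tilde f_iT=0$. The analogous statement holds for $F_i$.
\item[(C2)] At $v=1$, the weight space $V(\lambda)_\nu$ is identified with the $S_\nu$-invariants in $S^\lambda$. Here $G(T)$ becomes a positive multiple of the vector $w$ of its standardization, and $E_i,F_i$ become positive multiples of averaging operators of Young subgroups. In weight $(1^n)$ we have $F_iE_i=b_i$.
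\end{itemize}

\subsection{The minimal cone}
Let $T_\lambda$ be the standard tableau filled row by row. Let $K$ be the closed convex cone generated by the vectors $b_{i_1}\cdots b_{i_k}w_{T_\lambda}$. It is a proper cone, contained in the cone spanned by the $w_T$.

\begin{lem}
Every proper invariant cone $C$ satisfies $K\subseteq C\subseteq K^*$, after replacing $C$ by $-C$ if necessary. At $v=1$, every monomial lies in $K$.
\end{lem}

\begin{proof}
The averaging operator of a Young subgroup is a limit of products of the orthogonal projections $b_i/2$, so it preserves invariant cones. By (C2), this gives the second claim. The averaging operator of $S_\lambda$ projects onto the line through $w_{T_\lambda}$. Since $C$ is solid, we may assume $w_{T_\lambda}\in C$, so that $K\subseteq C$. The same argument applies to $C^*$, which cannot contain $-w_{T_\lambda}$.
\end{proof}

Thus $K$ is the minimal and $K^*$ the maximal invariant cone. We call a tableau \emph{reachable} if its basis vector lies in $K$. This depends only on its standardization. We call $\lambda$ \emph{good} if all its tableaux are reachable, and \emph{bad} otherwise. By duality, $\lambda$ is good exactly when the Kazhdan--Lusztig basis spans $K^*$.

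\section{Two-Row Partitions}\label{sec:two}

\begin{thm}\label{thm:two}
Every partition with at most two rows is good.
\end{thm}

\begin{proof}
Consider a convex polygon with vertices $1,\dots,N,\infty$. By \cite{FK}, the dual canonical basis of $V(\lambda)$ at $v=1$ consists of the products of Pl\"ucker coordinates $\Delta_{lm}$ over the edges of the non-crossing multigraphs $D$ with $\lambda_1$ edges, of which $\lambda_1-\lambda_2$ end at $\infty$.

Let $i=j\pm1$ be finite vertices, and let $\partial$ be the Chevalley generator which replaces $j$ by $i$. List the edges at $j$ other than $ij$ as $jm_1,\dots,jm_r$, with $m_1$ nearest to $i$. The Pl\"ucker relation
\[
\Delta_{im_t}\Delta_{jm_{t-1}}=\Delta_{im_{t-1}}\Delta_{jm_t}+\Delta_{ij}\Delta_{m_{t-1}m_t}
\]
shows that $\partial D$ has two kinds of terms. One is the \emph{slide} $D'$ of $D$, in which $jm_1$ is replaced by $im_1$. It determines $D$. Each of the others has an edge $lm$, disjoint from $\{i,j\}$, such that the chords $jl$ and $jm$ cross no edge. Suppose that $D'$ has no such edge. Then the transpose of $\partial$ sends $G(D')$ to a positive multiple of $G(D)$, so $D$ is reachable if $D'$ is. We call such a slide \emph{safe}.

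We use induction on $N$, the case $N\le2$ being clear. Suppose that some vertex $1<j<N$ is joined only to $j\pm1$. Sliding an edge $(j,j+1)$ to $(j-1,j+1)$ is safe, since the new edge cuts $j$ off. After repeating this, no edge $(j,j+1)$ remains. Then $j$ is an ascent, and we merge two letters.

If there is no such vertex, then there is no edge $lm$ with $l+1<m<\infty$, since an innermost one would enclose such a vertex. So $2$ is joined to $\infty$. We slide all edges $(1,\infty)$ to $(2,\infty)$, and then all edges $(2,\infty)$ to $(3,\infty)$. These slides are safe, and they lead to the previous case with $j=2$.
\end{proof}

\section{Three-Column Partitions}\label{sec:three}

\subsection{Webs}
We use Kuperberg's $\mathfrak{sl}_3$ webs in a disc \cite{Ku}, with signs chosen so that a circle gives $[3]$ and a digon gives $[2]$. A leg has label $1$ or $2$ according to its orientation. Skew Howe duality identifies $V(3^\ell)_\kappa$ with the span of the webs with labels $\kappa$, where legs of label $0$ or $3$ are invisible. The operators $E_i,F_i$ attach a rung, and the canonical basis becomes the dual canonical basis of $\mathfrak{sl}_3$ invariants \cite{MPT}. It therefore ignores invisible legs and is preserved by rotation \cite[28.2]{Lu}.

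A web is \emph{non-elliptic} if each closed face has at least six vertices. The non-elliptic webs $W(U)$, indexed by tableaux, form a basis which is unitriangular with respect to the $G(U)$ \cite{KK}. Hence the correspondence $G(U)\leftrightarrow W(U)$ commutes with rotation. Rotation acts on tableaux by promotion \cite{PPR}, so every arc of the boundary is a window with a well-defined shape. We often write $U$ for $W(U)$.

Two consecutive legs carry a \emph{cup}, a $Y$ or an $H$ if the face between them meets the boundary only there and has $0$, $1$ or $2$ vertices, respectively. A cup, a $Y$ on $1$-legs and a $Y$ on $2$-legs are present exactly when the two letters have shape $(3)$, $(2)$ and $(3,1)$, respectively. Record for each leg the columns of $U$ containing its letter. The growth algorithm \cite[\S5]{KK} gives
\begin{itemize}
\item a cup at $(1,23)$ and $(12,3)$;
\item a $Y$ at $(1,2)$, $(1,3)$, $(2,3)$, $(12,13)$, $(12,23)$ and $(13,23)$;
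\item an $H$ at $(1,13)$, $(2,13)$, $(2,23)$, $(12,2)$, $(13,2)$ and $(13,3)$. Its removal is a crystal operator and gives $(13,1)$, $(23,1)$, $(23,2)$, $(2,12)$, $(3,12)$ and $(3,13)$, respectively.
\end{itemize}

Let it cost $1$ or $2$ to cross an edge, according to the direction, so that passing a leg along the boundary costs its label. This defines a directed distance between faces. By the minimal cut paths of \cite[\S5]{KK}, the number of rows of length $3$ in the shape of a window is
\begin{equation}\label{eq:dist}
\tfrac13\bigl(\text{sum of its labels}-\text{distance from its first face to its last face}\bigr).
\end{equation}
We call the window \emph{wide} if this number is positive.

Now let $\rho$ have $\ell$ rows and at most three columns. We complete a tableau of shape $\rho$ to one of shape $(3^\ell)$ using one new letter, of multiplicity $3-\rho_i$, for each row with $\rho_i<3$. There is only one way to do this. We call the old legs the \emph{top} and the new legs the \emph{bottom}. Then $V(\rho)$ is the quotient of the span of such webs by those $G(L)$ whose top has shape other than $\rho$.

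\begin{lem}\label{lem:rung}
On two consecutive legs with labels $(2,k)$, where $1\le k\le3$, the operator $v^{3-k}E$ preserves $\LL$. If $k\le2$, it sends $G(U)$ into $v\LL$ unless $U$ has a cup or a $Y$ there. In particular, $v^2\capp$ preserves $\LL$ for either order of the labels, and sends $G(U)$ into $v\LL$ unless $U$ has a cup there.
\end{lem}

\begin{proof}
Labels are at most $3$, so $E$ is non-zero only on the $\mathfrak{gl}_2$-strings of highest weight $(3,k-1)$. Hence $E=[4-k]\tilde e$ on this weight space. For the labels $(1,2)$, use $F$.
\end{proof}

A $2$-leg can be moved across an adjacent $1$-leg by attaching an $H$. Suppose that the legs $i,\dots,h$ have label $1$. The \emph{strip} $S_{[i,h]}$ splits one of them into two $2$-legs by a $Y$, and moves these outwards across the others. Up to isotopy, it does not matter which leg is split. The resulting window has labels $(2,1,\dots,1,2)$, and we call it an \emph{arch}. An arch is wide. It is either a $Y$, or it has an $H$ at each end.

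\begin{lem}\label{lem:arch}
A wide window with no cup and no $Y$ on $1$-legs contains a $3$-leg or an arch.
\end{lem}

\begin{proof}
Assume that there is no $3$-leg, and rotate so that the window comes first. The first leg using column $3$ is $13$ or $23$, since a leg $3$ would carry a cup or a $Y$ with its predecessor. Move it to the left by removing $H$'s. It cannot become the first leg, so it arrives at a cup or at a $Y$ on $2$-legs. The former would give a cup or a $Y$ on $1$-legs in the original web. The latter gives an arch.
\end{proof}

\begin{lem}\label{lem:euler}
A non-empty non-elliptic web with no cup and no $Y$ has at least six $H$'s. If it has exactly six, then the labels change exactly at these.
\end{lem}

\begin{proof}
For a connected web, Euler's formula gives $\sum_f(3-|f|)\ge6$, where $f$ runs over the boundary faces and $|f|$ counts vertices. So there are at least six $H$'s, and if there are only six, all other boundary faces have three vertices. A disconnected web has two components whose legs are consecutive. By the same formula, each contributes at least four $H$'s.
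\end{proof}

\subsection{Webs which are not canonical}

\begin{prop}\label{prop:sl3}
Let $U$ have shape $\rho$ with column lengths $p_1\ge p_2\ge p_3$, and no invisible legs. Suppose that $U$ has $\chi$ disjoint wide windows and that $W(U)\ne G(U)$ in $V(\rho)$. Then $p_1\ge6$ and $p_3\ge\max(4,\chi+2)$. If $p_3=4$ and $\chi=2$, then $p_2\ge6$.
\end{prop}

\begin{proof}
A \emph{defect} is a pair $(W,L)$, where $W$ is a non-elliptic web, $G(L)$ occurs in $W$, and $L$ is not the tableau of $W$. By (C1), attaching a cup or a $Y$ sends canonical basis vectors to canonical basis vectors. Attaching an $H$ acts as a crystal operator, modulo basis vectors with a cup at that place. Hence we obtain a smaller defect by removing from $W$ any cup, any $Y$, or any $H$ at which $L$ has no cup. If we do so as long as possible, Lemma~\ref{lem:euler} leaves six cups in $L$. So every defect has $\ell\ge6$.

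By assumption there is a defect in which the top of $L$ has shape $\rho$. The shapes of top and bottom are complementary in $(3^\ell)$, so
\begin{equation}\label{eq:bottom}
\text{the shape of the bottom of $L$ has as many rows as the bottom has legs.}
\end{equation}
We mark the $\chi$ wide windows of $W$. We now make all possible removals inside the top and inside the bottom. As long as the bottom is non-empty, we also remove cups and $Y$'s at the two junctions. There, a new $2$-leg is assigned to the bottom and a new $1$-leg to the top.

\emph{The shapes.} By \eqref{eq:bottom}, the bottom of $L$ has no ascent, so it has no cup and no $Y$ on $1$-legs. Each removal preserves \eqref{eq:bottom}: the bottom keeps its shape, or loses a leg and a row of length $3$, or loses an end letter, or gains a box.

Removing a cup or a $Y$ on $2$-legs inside the top deletes a row of length $3$ from the shape of the top of $L$. We call these removals \emph{costly}. All others preserve the number of rows of length $3$, which is $\ell$ minus the number of bottom legs. They can only shrink the shape of the top. Indeed, at a junction, either the top loses an end letter, or $\ell$ drops by one while the bottom loses a horizontal strip.

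\emph{The marks.} A removal deletes one boundary face $y$ and does not change the distances between the others. By \eqref{eq:dist}, a costly removal loses at most one mark, provided that we unite two marked windows which meet at $y$. The other removals lose none. This is clear unless $y$ is an end of a marked window. For a cup or a $Y$, we then move that end to the neighbour of $y$ through which all shortest paths can be taken. The distance and the sum of the labels drop by the same amount. For an $H$, we move the end to the new boundary face. On one side, both quantities drop by $1$. On the other, the sum rises by $1$ and the distance by at most $1$.

\emph{The end of the process.} Adding a row of length $3$ and one mark preserves the assertions. So it suffices to prove them when no removal is left. We have $p_1\ge6$. Indeed, this was shown above for the original shape, and it is only needed there.

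Let $c$ be the number of $H$'s inside the top. Each is a cup of $L$, so $p_3\ge c$. By Lemma~\ref{lem:arch}, $c\ge2\chi$. If the bottom is empty, then $p_3=\ell\ge6$. Otherwise $W$ has no cup, no $Y$, and no $H$ inside the bottom, so $c\ge4$ by Lemma~\ref{lem:euler}. In both cases $p_3\ge\max(4,2\chi)\ge\chi+2$.

Finally, let $p_3=4$ and $\chi=2$. Then there are exactly six $H$'s, namely the ends of two arches and the two junctions. By Lemma~\ref{lem:euler}, the top begins and ends with $2$-legs and the bottom consists of $1$-legs. By \eqref{eq:bottom}, the shape of the bottom is a column, so $p_2=\ell\ge6$.
\end{proof}

\begin{thm}\label{thm:three}
If $\rho$ has at most three columns and does not contain $(3,3,3,3,1,1)$, then every $G(U)$ in $V(\rho)$ is a monomial. In particular, $\rho$ is good.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:sl3}, $G(U)=W(U)$. Invisible legs can be moved freely by divided powers. If every visible leg of the top is $1$ or $12$, then $G(U)$ is an extremal vector. Otherwise the growth algorithm gives a cup, a $Y$ or an $H$ inside the top. So $W(U)$ arises from a smaller non-elliptic web by a divided power.
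\end{proof}

\section{Partitions with a Long First Row}\label{sec:long}

Throughout this section, $\lambda=(a,\sigma)$ with $a\ge4$ and $\sigma_1\le3$, and $\rho=(3,\sigma)$.

\subsection{Ears}

\begin{definition}
A standard tableau $T$ of shape $\lambda$ has an \emph{ear} at $i\in I(T)$ if $\sh_T[i-1,i+2]=(2,2)$ and $\wid_T[1,i+1]+\wid_T[i,n]\ge a+3$.
\end{definition}

\begin{lem}\label{lem:ear}
If all standard tableaux of shape $\lambda$ without ears are reachable, then $\lambda$ is good.
\end{lem}

\begin{proof}
First, for any run $[i,j]$ we have
\begin{equation}\label{eq:greene}
\wid[1,j]+\wid[i,n]\le a+\max(3,j-i+1).
\end{equation}
To see this, take longest increasing subsequences in the two windows. If they are disjoint, Greene's theorem \cite{Gr} gives the bound $a+3$. If they share a letter, exchanging their tails gives two increasing subsequences, one of which lies in $[i,j]$.

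Let $T$ have an ear at $i$. Then $T'=d_iT=d_{i+1}T$ is obtained by exchanging $i$ and $i+1$, and its reading word has one more inversion. It suffices to show that $b_iw_{T'}=w_T$.

By (W1), any other term $T''$ has the run $[i-1,i+2]$. The windows $[1,i+1]$ and $[i,n]$ have the same shapes in $T'$ as in $T$. So by (W2), their widths in $T''$ add up to at least $a+3$. The letter $i+2$ lies in column at least $4$ of $T''$, hence in the first row. Thus $\wid_{T''}[1,i+2]=\wid_{T''}[1,i+1]+1$. By evacuation, $\wid_{T''}[i-1,n]=\wid_{T''}[i,n]+1$. This contradicts \eqref{eq:greene}.
\end{proof}

\subsection{The sweep}
We embed $V(\lambda)$ in $V(a-3)\otimes V(\rho)$, using the coproduct $E_i\mapsto E_i\otimes1+K_i^{-1}\otimes E_i$. Let $x^\gamma$ be the canonical basis vector of weight $\gamma$ in the first factor. Then $G(T)\equiv x^\gamma\otimes G(U)$, where $T$ is Knuth equivalent to the increasing word of weight $\gamma$ followed by the reading word of $U$. We identify the weight space $\nu$ of the tensor product with $\bigoplus_{\kappa\le\nu}V(\rho)_\kappa$. If $\gamma_i=0$, the quantum binomial formula gives
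\begin{equation}\label{eq:coprod}
E_i^{(r)}(x^\gamma\otimes u)=\sum_sv^{s\gamma'_{i+1}}\,x^{\gamma'}\otimes E_i^{(s)}u,\qquad\gamma'=\gamma+(r-s)(e_i-e_{i+1}).
\end{equation}

Fix a tableau $T\leftrightarrow(\gamma,U)$ without ascents which uses all the letters $1,\dots,N$. Every standard tableau is the standardization of such a $T$. Let $\kappa$ be the weight of $U$ and $\nu=\gamma+\kappa$. Since $T$ has an increasing subsequence of length $a$, the window $[J,N]$ of $U$ is wide, where $J$ is the last index with $\gamma_J>0$. Since $T$ has no ascents, it follows that
\begin{equation}\label{eq:reduced}
\kappa_i\ge1\text{ for all }i,\qquad\text{and $i$ is not an ascent of $U$ if }\gamma_{i+1}=0.
\end{equation}

We now move $\gamma$ to the right in steps. Let $j$ be the first index with $\gamma_j>0$. If $\gamma_j=a-3$ and $\kappa_j=3$, we stop. Otherwise let $m>j$ be minimal with $\nu_m\ge2$. The legs strictly between $j$ and $m$ have label $1$. We call $[j,m-1]$ the \emph{block} of the step. We add $\gamma_j$ to $\gamma_m$, set $\gamma_j=0$, and replace $U$ by a web $U'$. We also define a set of \emph{covers}, which are webs that can be attached to the block of $U'$. There are four types of step.
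\begin{itemize}
\item[(0)] $\kappa_j=3$. Put $U'=U$. The only cover is the identity.
\item[(1)] $\kappa_j=1$. Put $U'=U$. The covers are the identity and the strips $S_{[i,h]}$ with $j\le i\le h<m$.
\item[(1$'$)] $[j,m]$ is an arch and $\gamma_m=0$. Remove the strip, so that $U'$ has labels $(1,\dots,1,3)$ on $[j,m]$. The covers are as in type (1).
\item[(2)] $\kappa_j=2$, and the step is not of type (1$'$). Move the $2$-leg to the right within the block by removing $H$'s, as far as possible, say to position $p$. The covers are the webs $H^q$, for $j\le q<m$, which move it from $p$ to $q$ by attaching $H$'s.
\end{itemize}
In each case $U$ is a cover applied to $U'$, up to an invisible leg. The windows inside $[m+1,N]$ keep their shapes, and so do those inside $[m,N]$ unless the type is (1$'$). So \eqref{eq:reduced} remains available wherever we use it.

The index $m$ always exists. This is clear while $j<J$. For $j\ge J$, we claim that $[j,N]$ is wide. This holds for $j=J$. If it holds and $\kappa_j<3$, then Lemma~\ref{lem:arch} gives a $3$-leg or an arch in $[j,N]$. So $m$ exists, and either the step has type (1$'$), or this $3$-leg or arch lies in $[m,N]$. In both cases $[m,N]$ is wide in $U'$.

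We obtain webs $U_0=U,U_1,\dots,U_t$ and indices $j_0<\dots<j_t$. Put $y_t=x^{(a-3)e_{j_t}}\otimes W(U_t)$ and
\[
y_k=\Phi_ky_{k+1},\qquad\Phi_k=E_j^{(r_j)}\cdots E_{m-1}^{(r_{m-1})}\qquad(j=j_k,\ m=j_{k+1}),
\]
where the $r_i$ are chosen so that $y_k$ has the weight $\nu$ of stage $k$. By \eqref{eq:coprod}, $\Phi_k$ acts on the webs in $y_{k+1}$ as
\begin{equation}\label{eq:phi}
\sum_sv^{d(s)}E_j^{(s_j)}\cdots E_{m-1}^{(s_{m-1})},\qquad d(s)=\sum_is_i\,(\nu_{i+1}-\kappa''_{i+1}).
\end{equation}
Here $\kappa''$ denotes the resulting labels, and terms with $\kappa''\not\le\nu$ are omitted.

A \emph{covered web} is a web $R_0\cdots R_{k-1}U_k$, where $R_i$ is a cover for step $i$. Up to invisible legs, all covered webs occur with $k=t$.

\begin{prop}\label{prop:sweep}
Assume that $\sigma$ does not contain $(3,3,3,3,1,1)$, and that
\begin{itemize}
\item[(a)] every covered web is non-elliptic and equal to its canonical basis vector;
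\item[(b)] no step of type \textup{(2)} with $\nu_m=2$ and $p=m-1$ leaves a cup on the legs $m-1,m$.
\end{itemize}
Then $y_0$ is a monomial and $y_0=G(T)$.
\end{prop}

\begin{proof}
If the $3$-leg $j_t$ and the factor $x$ are moved to position $1$, then $y_t$ becomes a canonical basis vector of the copy of $V(\sigma)$ which $u_\lambda$ generates on the letters $2,\dots,N$. This vector is a monomial by Theorem~\ref{thm:three}. Maximal divided powers of $F_1,F_2,\dots$ take it back to $y_t$. So all $y_k$ are monomials.

It remains to prove $y_0\equiv U_0$. We show by downward induction on $k$ that
\[
Ry_k\equiv RU_k\qquad\text{for all products of covers }R=R_0\cdots R_{k-1}.
\]
This is trivial for $k=t$. The covers in $R$ act on legs to the left of $j$, so they commute with \eqref{eq:phi}. Put $y=Ry_{k+1}$ and $Z=RU_{k+1}$. By induction, $Cy\equiv CZ$ for every cover $C$ of step $k$, and $CZ$ is canonical by (a). A cup or $Y$ of $Z$ on legs $\ge j$ is already present in $U_{k+1}$, since no vertex of a cover is attached to two old legs.

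We go through the terms of \eqref{eq:phi} applied to $y$. For $j<i<m$, the condition $0\le\kappa''_i\le1$ says that $s_{i-1}-s_i\in\{0,1\}$, except that $s_{p-1}-s_p\in\{1,2\}$ in type (2) when $p>j$. Moreover, $\kappa''_j\le3$. In type (0), only $s=0$ occurs, and we are done.

\emph{Types \textup{(1)} and \textup{(1$'$)}.} There are five kinds of terms.
\begin{enumerate}
\item $s=0$. This term is congruent to $Z$ in type (1). In type (1$'$) it is congruent to $0$, because $Z$ has label $3>\nu_m$ at $m$.
\item $s_i=1$ for $i<h$ and $s_i=0$ for $i\ge h$, where $j<h<m$. Capping an $H$ produces a digon, so this term is
\[
v\capp S_{[j,h-1]}\,y=\frac{v^2}{1+v^2}\capp S_{[j,h]}\,y.
\]
On the right, the cap sits on an $H$ of $S_{[j,h]}Z$. So the term is congruent to $0$ by Lemma~\ref{lem:rung}.
\item $s=(1,\dots,1)$. On the component of $y$ with label $c$ at $m$, this term is $v^{\nu_m-c+1}E\,S_{[j,m-1]}\,y$, where $E$ acts on the last leg of the strip and on leg $m$. As $\nu_m\ge2$, Lemma~\ref{lem:rung} allows us to replace $y$ by $Z$. In type (1$'$) we get $S_{[j,m-1]}Z=RU_k$. In type (1) we get $0$, unless $\nu_m=2$ and these two legs carry a cup or a $Y$. A cup is impossible, since the first of the two legs ends at a vertex of the strip. A $Y$ would force a cup of $U_k$ with labels $(1,2)$ on the legs $m-1,m$. Then $\gamma_m=0$, contrary to \eqref{eq:reduced}.
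\item $s=(2^u,1,\dots)$ with $u\ge1$. This term is obtained by applying $v^2\capp$ to a term of the second or third kind, with $j+u$ in place of $j$. The latter is congruent to $0$ or to $S_{[j+u,m-1]}Z$. The cap joins leg $j+u-1$ to the first leg of this strip, and these carry no cup. So the term is congruent to $0$.
\item $s=(2,\dots,2)$. This is a cap with $d(s)\ge4$, or the displacement of an invisible leg with $d(s)\ge2$. It is congruent to $0$.
\end{enumerate}

\emph{Type \textup{(2)}.} The term $s=(1^{p-j},0,\dots,0)$ is congruent to $H^jZ=RU_k$. For $1\le u\le p-j$, the term $s=(2^u,1^{p-j-u},0,\dots,0)$ is $v^2\capp H^{j+u}y$, with the cap on the legs $j+u-1,j+u$. These carry no cup, since $H^{j+u-1}Z$ is non-elliptic. So this term is congruent to $0$.

The remaining terms have $s=(2^{p-j},1,\dots)$, where the initial $2$'s only move an invisible leg. They are the terms of the second and third kind above, with $H^h$ in place of $S_{[j,h]}$. They are congruent to $0$ for the same reasons, except possibly for the third kind when $p=m-1$ and $\nu_m=2$. In that case, a $Y$ on the legs $m-1,m$ would make the step one of type (1$'$), and a cup is excluded by (b).
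\end{proof}

\subsection{The hypotheses of the sweep}

\begin{lem}\label{lem:b}
Condition \textup{(b)} holds if the standardization of $T$ has no ear.
\end{lem}

\begin{proof}
Suppose that (b) fails. For the original pair $(\gamma,U)$, we then have $\gamma_m=\kappa_m=1$, the window $[j,m]$ is wide, and $m-1$ is an ascent of $U$. Also $J\ge m$. Hence
\[
\wid_T[1,m]+\wid_T[m,N]\ge\Bigl(\sum_{l\le j}\gamma_l+3\Bigr)+\Bigl(\sum_{l\ge m}\gamma_l+3\Bigr)=a+3.
\]
Standardize the word of $(\gamma,U)$. The letter $m$ becomes $i$ in the first factor and $i+1$ in the second. The letters $i-1$ and $i+2$ exist, and $i-1$ and $i+1$ are descents. So $[i-1,i+2]$ has shape $(2,2)$ or $(2,1,1)$. Now $i$ precedes $i+2$, because the first factor is increasing. Moreover $i-1$ precedes $i+1$, because $m-1$ is an ascent of $U$. So there is no decreasing subsequence of length $3$, and we have an ear at $i$.
\end{proof}

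\begin{lem}\label{lem:a}
Condition \textup{(a)} holds if $\lambda$ contains none of the shapes \eqref{eq:five}.
\end{lem}

\begin{proof}
We first show that $R_0\cdots R_{t-1}U_t$ is non-elliptic. A cover adds three vertices to each boundary segment that it closes off, except that the first $H$ of a cover $H^q$ adds two. Closed faces have an even number of vertices.

Consider a new closed face which uses only one such segment, in block $k$. It is also a face of $R_kU_{k+1}$. If it had fewer than six vertices, then $U_{k+1}$ would have a $Y$ on $1$-legs in the block, or a cup or an $H$ next to the $2$-leg. In type (1$'$), and to the left of $p$ in type (2), this is impossible because $U_k$ is non-elliptic. An $H$ on the legs $p,p+1$ contradicts the choice of $p$. Each remaining case gives an ascent of $U_k$ inside the block, contrary to \eqref{eq:reduced}.

A new face which uses several segments has at least six vertices, with one exception. This is a square formed by the first $H$'s of two blocks $k<k'$ of type (2), together with two arcs of $U_t$ joining these blocks. Suppose that this occurs. Since $U_t$ also has a $3$-leg, \eqref{eq:dist} gives $\lambda_3=3$. As $\lambda$ does not contain $(5,3,3)$, we have $a=4$. Then $\gamma=e_{j_0}$, and the sweep stops at the first $3$-leg that it meets or creates. So the steps $0,\dots,k'$ have type (1) or (2).

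The window $[j_0,j_{k'+1}-1]$ contains both ends of an arc. So it is wide in $U_t$, and therefore in $U_0$. By Lemma~\ref{lem:arch} it contains an arch of $U_0$, necessarily of the form $[j_i,j_{i+1}]$ with $i<k'$. This window is still wide in $U_i$, and hence is an arch of $U_i$. So step $i$ has type (1$'$), a contradiction.

It remains to show that a covered web is canonical. Suppose that it has $r$ strips and $z\ge1$ legs of label $3$. A step of type (1) starts at an index in the support of the original $\gamma$, and a step of type (1$'$) creates a $3$-leg. Hence $r\le a-3+z$, and $g=r+1-z$ satisfies $g\le\min(r,a-2)$.

Delete the $3$-legs. The web then has $r$ disjoint wide windows. Its shape is $(3^g,\sigma)$ if $g\ge1$, and is contained in $\sigma$ otherwise. If it is not canonical, Proposition~\ref{prop:sl3} gives one of the following contradictions.
\begin{itemize}
\item If $g\le1$, then $\lambda\supseteq\rho\supseteq(3,3,3,3,1,1)$.
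\item If $g=2$, then $(3,3,\sigma)$ contains $(3^5,1)$ or $(3^4,2,2)$. So $\lambda$ contains $(4,3,3,3,1)$ or $(4,3,3,2,2)$.
\item If $g\ge3$, then $a\ge5$ and $\sigma\supseteq(3,3)$. So $\lambda\supseteq(5,3,3)$.\qedhere
\end{itemize}
\end{proof}

\begin{thm}\label{thm:good}
A partition containing none of the shapes \eqref{eq:five} is good.
\end{thm}

\begin{proof}
A partition not containing $(4,4,1)$ has at most two rows, or at most three columns, or is of the form considered in this section. The first two cases are Theorems~\ref{thm:two} and~\ref{thm:three}. The third follows from Proposition~\ref{prop:sweep} and Lemmas~\ref{lem:ear}, \ref{lem:b} and~\ref{lem:a}.
\end{proof}

\section{Obstructions}\label{sec:obs}

\subsection{Deleting a column}

\begin{lem}\label{lem:column}
If $\lambda$ is good, then so is any partition $\sigma$ obtained from it by deleting a column.
\end{lem}

\begin{proof}
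Take $v=1$ and $N\ge|\lambda|$. By (C2), every $G(T)$ lies in the closed cone generated by the monomials. Embed $V(\lambda)$ in $V(\sigma)\otimes\bigwedge^k\mathbb R^N$, and let $\pi\colon V(\lambda)\to V(\sigma)$ take the coefficient of $e_1\wedge\dots\wedge e_k$. The $E_i$ and $F_i$ act non-negatively on the standard basis of the exterior power, so $\pi$ sends monomials to non-negative combinations of monomials. On the other hand, $\pi(fu_\lambda)=fu_\sigma$ for $f\in U^-$. So each canonical basis vector of $V(\sigma)$ is the image of some $G(T)$.
\end{proof}

\subsection{Obstructions from $2$-torsion}
Write ${}^2b_x=\sum_y{}^2m_{y,x}b_y$ for the expansion of the $2$-canonical basis in the Kazhdan--Lusztig basis of the Hecke algebra. The coefficients are non-negative, and ${}^2m_{x,x}=1$. We call $(x,y)$ a \emph{torsion pair} if $x\ne y$ and ${}^2m_{y,x}\ne0$.

By \cite[\S3 and Corollary~4.7]{Je}, torsion pairs are preserved by inversion, by conjugation by $w_0$, by simultaneous star operations, and by passing from a parabolic subgroup to one of its cosets. By the \emph{tableau} of $x$ we mean the insertion tableau $T$ of the reversed word of $x$. The image of $b_x$ in its left cell module is then $w_T$.

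\begin{lem}\label{lem:torsion}
If some torsion pair has two equal tableaux of shape $\sigma$, then every $\lambda\supseteq\sigma$ is bad.
\end{lem}

\begin{proof}
After inversion, the pair lies in one left cell. Right star operations move it to any other left cell of shape $\sigma$. Take a permutation of shape $\lambda$ whose smallest $|\sigma|$ values form a subword of shape $\sigma$. Replace this subword by the two members of a torsion pair in its left cell. This gives a torsion pair $(x,y)$ in one left cell of shape $\lambda$. We may take this cell to be the cell $\Gamma$ of the longest element of $S_\lambda$.

The $2$-canonical basis has non-negative structure constants \cite{JW} and the same cells as the Kazhdan--Lusztig basis \cite[Theorem~4.33]{Je}. The two bases agree on longest elements of Young subgroups. By positivity, ${}^2b_z$ therefore involves only shapes dominating that of $z$. So the images of the ${}^2b_z$ with $z\in\Gamma$ span a cone containing $K$. This cone does not contain the image of $b_x$.
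\end{proof}

The next lemma combines the insertion procedure of \cite{LM} with star operations, which keep the resulting shape small.

\begin{lem}\label{lem:strip}
Start with the two tableaux of a torsion pair. Repeatedly delete a common run from either end of the alphabet and rectify, until the tableaux become equal, of shape $\tau$. Let $k_i$ be the larger of the two numbers of columns before the $i$th deletion. Then some torsion pair has two equal tableaux of shape $(k_1,k_2,\dots,\tau)$.
\end{lem}

\begin{proof}
We claim that after $i$ deletions there is a torsion pair of the following form. Each of its tableaux consists of a window, rectifying to the current tableau, together with runs of lengths $k_1,\dots,k_i$, where the $h$th run meets exactly the first $k_h$ columns. The last condition says that the total shape arises from that of the window by adding rows $k_1,\dots,k_i$. So it is preserved by evacuation.

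Regard each of these runs as one letter. Together with a neighbouring letter, it has the same rectification in both tableaux. Hence simultaneous star operations interchange the two letters in the alphabet, without changing the set of letters in any column. We may therefore assume that the next run to be deleted is $[1,c]$, and that the old runs are the largest letters.

Append to both reversed words $k_{i+1}-c$ increasing letters lying between $c$ and $c+1$. They bump the rest of the first row of the window. So this row becomes a run of length $k_{i+1}$, and the rows below it form the rectification of the remaining letters. The old runs stay in their columns. This proves the claim, and the lemma follows.
\end{proof}

\begin{prop}\label{prop:torsion}
Every partition containing $(3,3,3,3,1,1)$, $(4,3,3,3,1)$, $(4,3,3,2,2)$ or $(4,4,2,2)$ is bad.
\end{prop}

\begin{proof}
By the description of the $2$-canonical basis of $S_8$ in \cite[\S5.6]{JW}, the following are torsion pairs:
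\[
(46718235,\,14327658),\qquad(57813462,\,15432876),\qquad(62845173,\,21654387).
\]
We apply $d_2$ to the tableaux of the second pair, and then use Lemma~\ref{lem:strip} as follows.
\[
\begin{array}{c|l|l|l|l}
\text{pair}&\text{first tableau}&\text{second tableau}&\text{deleted runs}&\text{shape}\\\hline
1&\tb{14/26/37/58}&\tb{134/267/5/8}&\tb{1,\,2,\,34,\,56}&(3,3,3,3,1,1)\\
2&\tb{125/37/48/6}&\tb{1245/378/6}&\tb{12,\,3,\,45,\,67}&(4,3,3,3,1)\\
2&\tb{125/37/48/6}&\tb{1245/378/6}&\tb{12,\,3,\,8}&(4,3,3,2,2)\\
3&\tb{126/348/5/7}&\tb{1256/34/78}&\tb{12,\,34}&(4,4,2,2)
\end{array}
\]
The last line recovers the shape found in \cite{Wi,LM}. Now apply Lemma~\ref{lem:torsion}.
\end{proof}

\subsection{Obstructions from the $W$-graph}

\begin{definition}
Let $X$ be a standard tableau and $i\in I(X)$. An \emph{$i$-feeder} of $X$ is a tableau $M\ne X$ such that $w_X$ occurs in $b_iw_M$. It \emph{leaks} if some product of operators $b_k$ with $k\in I(X)$, applied to $w_M$, involves a vector $w_L$ with $L\ne X$ and $I(L)\supseteq I(X)$.
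\end{definition}

By (W3), the $i$-feeders of $X$ are the transposes of the terms of $b_iw_{X^t}$.

\begin{lem}\label{lem:leak}
If $X\ne T_\lambda$ and every feeder of $X$ leaks, then $X$ is not reachable.
\end{lem}

\begin{proof}
Let $e$ be the averaging operator of $\langle s_i\mid i\in I(X)\rangle$. Its matrix is non-negative, and $eb_i=2e$ for $i\in I(X)$. Neither $w_{T_\lambda}$ nor the image of $b_k$ with $k\notin I(X)$ involves $w_X$. So $eK$ lies in the polyhedral cone spanned by the $ew_T$ with $T\ne X$.

If $w_X\in K$, it follows that some such $ew_T$ is a positive multiple of $w_X$. A product of operators $b_i$ with $i\in I(X)$ then leads from $T$ to $X$, and so passes through a feeder. This feeder leaks, so $ew_T$ involves some $w_L$ with $L\ne X$. This is a contradiction.
\end{proof}

\begin{table}[ht]
\[
\begin{array}{l|c|l|l|l}
X&i&M&L&\text{moves}\\\hline
X_1=\tb{1348/2579/6}&2&\tb{1248/3579/6}&\tb{1234/5678/9}&4,6,7\\
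&3&\tb{1358/2479/6}&\tb{1345/2789/6}&6,7\\\hline
X_2=\tb{1348/2579/6AB}&10&\tb{1348/257A/69B}&\tb{1234/5678/9AB}&4,6,7,9,7,6,4\\\hline
X_3=\tb{1237B/468/59A}&1&\tb{1367B/248/59A}&\tb{1237B/456/89A}&7,6,4\\
&2&\tb{1247B/368/59A}&\tb{12348/567/9AB}&9,10,8,6,4,6,7\\
&5&\tb{1237B/458/69A}&\tb{1237B/456/89A}&\text{none}\\\hline
X_4=\tb{1237B/468/59A/C}&9&\tb{1237B/468/59C/A}&\tb{1237B/468/5AC/9}&\text{none}\\
&10&\tb{1237C/468/59A/B}&\tb{1237C/468/5AB/9}&
\end{array}
\]
\caption{Some $i$-feeders $M$ of $X$ which leak to $L$.}\label{tab:leaks}
\end{table}

Table~\ref{tab:leaks} is verified using (W1) and (W3). In all rows but the last, apply the listed moves $d_k$, from left to right, to both $M$ and $L$. The resulting reading words form a Bruhat cover, so $\mu(M,L)=1$. In the last row $L=s_9s_{10}M$, so $w_L$ occurs in $b_9b_{10}w_M$. Each $M$ is a dual Knuth move of $X$, except in rows $4$ and $7$. In row $4$, the moves $5,4$ take $(M,X)$ to a Bruhat cover, and in row $7$ it is one already. The tableaux $X_1$ and $X_3$ are fixed by evacuation, so the mirror images of their rows hold as well. The tableau $X_1$ is the one found in \cite{GW}.

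\begin{prop}\label{prop:44}
The partition $\lambda=(4,4,c,1^d)$ is bad for $1\le c\le4$ and $d\ge0$.
\end{prop}

\begin{proof}
Let $X'$ be the restriction of $X_2$ to $[1,\max(9,c+7)]$. The last letter of its evacuation lies in row $2$, and $\lambda$ arises from its shape by adding a vertical strip in lower rows. Hence there is a tableau $X$ of shape $\lambda$ whose final window rectifies to $X'$ and whose earlier letters are all descents.

The runs of $X^t$ have lengths $(p,1,3,1,r)$ for some $p,r$ if $c\le3$, and $(\lambda'_1,1,3,1,3,1)$ if $c=4$. Merging two adjacent runs gives a weight not dominated by $\lambda'$. In the first case it has four parts, one equal to $1$, whereas $\lambda'_4=2$. In the second case, compare the two largest parts with $\lambda'=(\lambda'_1,3,3,3)$.

By (W1), all feeders of $X$ are therefore dual Knuth moves, and these take place inside the final window. They leak by (W2) and the first three rows of Table~\ref{tab:leaks}, together with the mirror images of the first two. Apply Lemma~\ref{lem:leak}.
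\end{proof}

\begin{lem}\label{lem:once}
For each $i$, choose a canonical basis element of the copy of $\dot U_v(\mathfrak{sl}_2)$ generated by $E_i$ and $F_i$. Their product, in any order, sends an extremal vector to zero or to a canonical basis vector.
\end{lem}

\begin{proof}
In the geometric model of the $q$-Schur algebra \cite{BLM}, the $i$th factor is a simple perverse sheaf on pairs of flags which differ only in step $i$. In the convolution, the intermediate flags are determined by the two outer ones. So the product is again a simple perverse sheaf, that is, a canonical basis element. Such an element sends an extremal vector to zero or to a canonical basis vector \cite{GL,Lu}.
\end{proof}

\begin{prop}\label{prop:533}
If $\lambda'=(p,r,3,1,1)$ with $p\ge r\ge3$, then $\lambda$ is bad.
\end{prop}

\begin{proof}
Let $u\in V(\lambda')$ be the extremal vector of weight $(1,p,0,3,0,r,1)$, and put
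\[
u'=E_1^{(p-3)}F_6^{(r-3)}u,\qquad u''=F_2^{(2)}E_3F_4E_5^{(2)}u'.
\]
The six factors commute, and $u''$ has weight $(p-2,1,3,1,3,1,r-2)$.

The vector $u'$ is canonical. In its tableau, the letter $2$ lies in columns $1,p-1,p$, the letters $4$ and $6$ lie in columns $1,2,3$, and column $1$ contains a $7$. Consider the window of eleven standard letters from the last $1$ to the first $7$. It splits into decreasing subsequences of lengths $5,3,3$, so it has shape $(3,3,3,1,1)$. For $p=r=3$, the top of $u''$ is a tripod between two through strands, and its tableau standardizes to $X_3^t$. By (W2) and Lemma~\ref{lem:once}, in general $u''$ corresponds to $w_{X^t}$, where this window of $X$ rectifies to $X_3$ and contains all ascents of $X$.

We number the letters as in $X_3$. The $i$-feeders of $X$ for $i=1,2,5$ correspond to the terms of $F_1u''$, $E_2u''$ and $F_3u''$. On the relevant weight spaces we have
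\[
F_1E_1^{(p-3)}=E_1^{(p-3)}F_1+E_1^{(p-4)},\qquad E_2F_2^{(2)}=F_2+F_2^{(2)}E_2.
\]
All four summands, as well as $F_3E_3$, are canonical basis elements of $\dot U_v(\mathfrak{sl}_2)$. The second summands contribute nothing if $p=3$. By Lemma~\ref{lem:once}, there is at most one $5$-feeder. For each of $i=1,2$ there are at most two $i$-feeders, and at most one if $p=3$. The mirror statements hold for $i=6,9,10$, with $r$ in place of $p$.

If $r>3$, the window extended by one letter on the right rectifies to $X_4$. If $p>3$, the mirror statement holds on the left. So by (W2), the last five rows of Table~\ref{tab:leaks} and their mirror images account for all feeders of $X$. Apply Lemma~\ref{lem:leak}.
\end{proof}

\begin{prop}\label{prop:5333}
The partition $(5,3,3,3)$ is bad.
\end{prop}

\begin{proof}
Let $X=\tb{126AE/37B/48C/59D}$, so that $I(X)=\{1,5,9,13\}$. The tableau $X^t$ corresponds to the extremal vector of weight $(1,4,4,4,1)$. By Lemma~\ref{lem:once}, there is one $i$-feeder for each $i$. Up to evacuation, the feeders are $M_1=d_2X$ and $M_5=d_5X$. By (W1), it suffices to show that $b_iw_{M_i}\ne w_X$ for $i=1,5$.

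We use \cite[Theorems~1 and~4]{KK}. Every non-elliptic web with at most twelve legs is canonical, except for the web $W_0$ consisting of a hexagon surrounded by six hexagons. This one is the sum of its canonical basis vector and the web with a cup in place of each of its six $H$'s.

After merging ascents, $X$ and $M_1$ correspond to $(e_1+e_4,U)$ and $(e_2+e_4,U)$, where $U=\tb{147/258/369/7AA}$. Both sweeps have types (1), (1), (1$'$), and $S_{[1,3]}S_{[4,6]}U=W_0$. The covered webs for $M_1$ are proper subwebs of $W_0$ with at most twelve legs. So Proposition~\ref{prop:sweep} applies to $M_1$, and $E_1G(M_1)$ is the vector $y_0$ attached to $X$.

By \eqref{eq:phi}, the component of $y_0$ at $x^{e_3+e_6}$ is $v^2[2]^{-2}$ times the web $W_0$ with two of its $H$'s capped. The six cups contribute $v^2[3]^2/[2]^2\equiv1$ times a canonical basis vector, and by positivity nothing cancels this. Hence $E_1G(M_1)\ne G(X)$. By (C1), $E_1G(M_1)$ has a further term, so $b_1w_{M_1}\ne w_X$.

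The tableau $M_5$ corresponds to $(e_1+e_4,\tb{136/247/358/699})$. Its sweep has types (1), (2), (1), (1$'$). The step of type (2) has a block of one leg and satisfies (b). As in the proof of Lemma~\ref{lem:a}, the covered webs are non-elliptic, and they have at most eleven legs. So Proposition~\ref{prop:sweep} expresses $G(M_5)$ as $E_1$ applied to a monomial of weight $(1,2,\dots)$. That is, $w_{M_5}=b_1z$ for a non-negative $s_2$-invariant vector $z$.

Now $b_5w_{M_5}=b_1(b_5z)$ involves $w_X$. The vector $b_5z$ is $s_2$-invariant, so it does not involve $w_X$, and it must involve $w_{M_1}$. Hence $b_5w_{M_5}$ contains all terms of $b_1w_{M_1}$, and it differs from $w_X$.
\end{proof}

\subsection{Proof of the main theorem}
One direction is Theorem~\ref{thm:good}. Conversely, suppose that $\lambda$ is good. By Proposition~\ref{prop:torsion}, it contains neither $(4,4,2,2)$ nor any of the last three shapes in \eqref{eq:five}. By Lemma~\ref{lem:column}, its first $k$ columns form a good partition for every $k$.

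If $\lambda\supseteq(4,4,1)$, its first four columns form a partition $(4,4,c,1^d)$, contrary to Proposition~\ref{prop:44}. So if $\lambda\supseteq(5,3,3)$, then $\lambda_2=3$. Its first five columns then form $(5,3,3,3)$ or have lengths $(p,r,3,1,1)$, contrary to Propositions~\ref{prop:5333} and~\ref{prop:533}. Hence $\lambda$ contains none of the shapes \eqref{eq:five}.\qed

\end{document}
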